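\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\hv}{\hat v}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sE}{\mathsf E}
\newcommand{\sn}{\mathsf n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\os}{\mathrm{o}}
\newcommand{\sv}{\mathrm{s}}
\newcommand{\lin}{\mathrm{lin}}
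\newcommand{\app}{\mathrm{app}}

\begin{document}

\title[Optimal time of stability for Vlasov-Maxwell]{The optimal time of stability for the Vlasov-Maxwell system in the non-relativistic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the relativistic Vlasov-Maxwell system on $\T^3$ near a radial, Penrose stable equilibrium, when the speed of light $c$ is large. For perturbations of size $\delta$ in a weighted space $H^n$, $n\ge12$, we prove stability estimates up to times of order $1/\delta$, uniformly in $c$ and without any preparation of the data. For $n\ge4$ we reach $\delta^{-2/3}$. The previous estimates, due to Han-Kwan, Nguyen and Rousset, stopped at $\delta^{-2/(2n+5)}$ at best, and at a power of $c$ that depends on how well the data is prepared. We also show that the time $1/\delta$ is optimal: a standing light wave can make Sobolev norms grow exponentially, at a rate proportional to $\delta$.
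\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the relativistic Vlasov-Maxwell system
\begin{equation}\label{VM}
\left\{\begin{aligned}
&\pa_tf^\eps+\hv\cdot\na_xf^\eps+(E+\eps\hv\times B)\cdot\na_vf^\eps=0,\\
&\eps\pa_tB+\na_x\times E=0,\qquad \na_x\cdot E=\rho(f^\eps)-1,\\
&-\eps\pa_tE+\na_x\times B=\eps j(f^\eps),\qquad \na_x\cdot B=0,
\end{aligned}\right.
\end{equation}
for $x\in\T^3=\R^3/\Z^3$ and $v\in\R^3$. Here $\eps=1/c\le1$ is the inverse of the speed of light, and
$$\gamma=\sqrt{1+\eps^2|v|^2},\qquad \hv=v/\gamma,\qquad \rho(g)=\int g\,dv,\qquad j(g)=\int\hv g\,dv.$$
On bounded time intervals, the limit $\eps\to0$ leads to the Vlasov-Poisson system \cite{AU,Deg,Sch}. Near an unstable equilibrium, perturbations of size $\eps^p$ may reach size one in a time $O(|\log\eps|)$ \cite{HKN}. We are interested in the stable case. By a \emph{stable equilibrium} we mean a radial Schwartz function $\mu(v)$, with $\int\mu\,dv=1$, which satisfies the Penrose condition
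\begin{equation}\label{Pen}
\inf_{\operatorname{Re}z>0,\ k\in2\pi\Z^3\setminus\{0\}}\Big|1+\int_0^\infty e^{-zt}\,t\,\widehat\mu(kt)\,dt\Big|>0,\qquad \widehat\mu(\eta)=\int e^{-i\eta\cdot v}\mu\,dv.
\end{equation}
The Maxwellian is an example. Only finitely many derivatives and moments of $\mu$ will be used.

Write $f^\eps=\mu+f$ and $\|g\|_{H^n_r}=\sum_{|\alpha|\le n}\|\jp v^r\pa_{x,v}^\alpha g\|_{L^2}$. We call $(f_0,E_0,B_0)$ \emph{data of size $\delta$} if
$$\na_x\cdot E_0=\rho(f_0),\qquad \na_x\cdot B_0=0,\qquad \int B_0\,dx=0,\qquad \|f_0\|_{H^n_r}+\|(E_0,B_0)\|_{H^n}\le\delta.$$
The condition on the mean of $B_0$ is implicit in \cite{HKNR}, where $B$ is written as a curl. In our notation, the results of that paper give the following.

\begin{theorem}[Han-Kwan, Nguyen and Rousset \cite{HKNR}]\label{old}
Let $\mu$ be a stable equilibrium, let $\eps,\delta$ be small, and consider data of size $\delta$ with $\int j(f_0)\,dx=0$. Then $\|f(t)\|_{H^n_r}\lesssim\delta\jp t^{n+1/2}$ in each of the following cases, for some $\lambda_0>0$.
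\begin{enumerate}
\item $n\ge4$, $r>15$ and $t\le\lambda_0\min(\eps^{-1/2},\delta^{-2/(2n+5)})$, where $\eps^{-1/2}$ can be replaced by $\eps^{-1}$ if $n\ge6$.
\item $n\ge6$, $N,p\ge2$, $r>4N+11$, the data is well-prepared of order $p$, and\\ $t\le\lambda_0\min(\eps^{-\min(N+1/2,p)},\delta^{-1/(n+3)})$.
\end{enumerate}
\end{theorem}

Being well-prepared means that the transverse initial fields obey a high order expansion in $\eps$. To our knowledge, Theorem~\ref{old} has remained the best nonlinear result for this problem. On $\R^3$, the linearized system was analyzed in \cite{HKNR2} at fixed $c$, and in \cite{Sm} uniformly in $c$ for Newtonian transport. The preprint \cite{OAI} on large data concerns global regularity rather than closeness to an equilibrium. For Vlasov-Poisson on the torus, Landau damping holds globally for Gevrey data \cite{MV,BMM}, while for Sobolev data plasma echoes become significant after times of order $1/\delta$ \cite{Bed,Zil}. A similar time scale appears in \cite{CL} for gravitational phase mixing.

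\subsection{Main results}

Our first theorem removes both the restriction in $\eps$ and the preparation of the data, and it improves the power of $\delta$.

\begin{theorem}\label{thm}
Let $\mu$ be a stable equilibrium, $n\ge4$ and $r\ge6$. Set
$$\fa=1\quad\text{if $n\ge12$ and $r\ge27$},\qquad \fa=2/3\quad\text{otherwise}.$$
There are $\eps_0,\delta_0,\lambda_0,C>0$ such that, for all $\eps\le\eps_0$, $\delta\le\delta_0$ and all data of size $\delta$, the solution of \eqref{VM} exists on $I_\delta=[0,\lambda_0\delta^{-\fa}]$ and satisfies there
\begin{align}
\|f(t)\|_{H^n_r}\le C\delta\jp t^{n+1/2},\qquad\|(E,B)(t)\|_{H^n}&\le C\delta,\label{res1}\\
\|\jp v^6\na_x^i\na_v^jf(t)\|_{L^2}&\le C\delta\jp t^j\qquad(i+j\le n).\label{res2}
\end{align}
Moreover, there are a superposition $(E^\lin,B^\lin)$ of undamped transverse plane waves of the linearized system, and fields $(E^\sv,B^\sv)$ with $\na_x\cdot E^\sv=\rho(f)$, such that
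\begin{equation}\label{res3}
\|(E,B)(t)-(E^\lin,B^\lin)(t)-(E^\sv,B^\sv)(t)\|_{H^n}\le C\delta^2t,\qquad\|(E^\sv,B^\sv)\|_{L^2(I_\delta;H^{n+1/2})}\le C\delta.
\end{equation}
If $\fa=1$, we also have $\|(E^\sv,B^\sv)\|_{L^1(I_\delta;H^{n-6})}\le C\delta$.
\end{theorem}

In every case covered by Theorem~\ref{old}, this gives the same bound on $f$ on a longer interval. The growth in \eqref{res2} is that of free transport. The bound on the fields proved in \cite{HKNR} for well-prepared data is replaced here by \eqref{res3}.

Our second theorem shows that the time $1/\delta$ cannot be improved.

\begin{theorem}\label{thm2}
Let $\mu=\varphi(|v|^2)$ with $\int\mu\,dv=1$, where $\varphi\in C^\infty(\R)$ is non-increasing and vanishes on $[\varrho^2,\infty)$. There is $\eps_1>0$ such that, for all $\eps\le\eps_1$, $n\ge4$, $r\ge0$ and $P\ge1$, the following holds for some $b_0,b_1,\delta_1>0$. For every $\delta\le\delta_1$, there is a smooth solution of \eqref{VM}, with $f^\eps\ge0$ and data of size $\delta$, such that
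$$\|\na_x^nf(t)\|_{L^2}\ge b_0\,\delta\,e^{b_1\delta t}\qquad\text{for all }0\le t\le\frac{P|\log\delta|}{b_1\delta}.$$
\end{theorem}

\begin{remark}
For any such $\mu$, the dilate $L^{-3}\mu(v/L)$ satisfies \eqref{Pen} when $L$ is large, so both theorems apply to it. For these equilibria, whatever the constant $C$, estimate \eqref{res2} fails at a time of order $1/\delta$. Every bound on $\|f\|_{H^n}$ that is polynomial in $t$ and $1/\delta$, in particular \eqref{res1}, fails at a time of order $|\log\delta|/\delta$.

Some questions remain open. We do not know whether $\fa=1$ is possible for $4\le n<12$. For the weaker bound \eqref{res1}, a logarithm separates the two theorems. Theorem~\ref{thm2} is proved only for compactly supported equilibria, and its constants depend on $\eps$.
\end{remark}

The proof of Theorem~\ref{thm} has three steps. First we project out the light waves exactly (Section~\ref{S2}). The remaining field is an explicit velocity average, which plays the role of the higher-order Darwin approximation of \cite{HKNR}, summed to all orders. Next, since the waves travel faster than all particles, a change of variables removes them from the Vlasov equation up to quadratic terms (Section~\ref{S4}). Averaging estimates then give the time $\delta^{-2/3}$ (Sections~\ref{S5} and~\ref{S6}). Finally, to reach $1/\delta$, we compare the solution with a quasilinear reference solution (Section~\ref{S7}). Theorem~\ref{thm2} is proved in Section~\ref{S8}.

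Several ideas come from earlier work. The splitting of the field into oscillatory and regular parts is used on $\R^3$ in \cite{HKNR2,Ng}. In \cite{Ng} the oscillations are also integrated along trajectories, which relies on the transversality exploited in \cite{GS}. Oscillation-center variables and the ponderomotive force are classical in plasma physics \cite{CK}. The $L^2_t$ averaging estimates and the Penrose inversion follow \cite{MV,BMM,HKR,HKNR}. Section~\ref{S8} combines a high order approximate solution, in the spirit of \cite{Gre}, with a functional of energy-Casimir type.

\section{Preliminaries}\label{S2}

Until the end of Section~\ref{S7}, implicit constants depend only on $\mu,n,r$ and on the indices displayed. We write $G_k$, $k\in2\pi\Z^3$, for Fourier coefficients in $x$, and we set $\na=\na_{x,v}$ and
$$K=E+\eps\hv\times B,\qquad\cT_0=\pa_t+\hv\cdot\na_x,\qquad\cT=\cT_0+K\cdot\na_v.$$
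Forces such as $K^\os$ or $K^\sv$ are built in the same way from the corresponding fields. Since $\mu$ is radial, $\cT f=-E\cdot\na_v\mu$. For a positive function $\varpi(v)$, the notation
$$a=O_s(\varpi)\quad\text{means}\quad\|\pa_v^\alpha a(\cdot,v)\|_{H^s_x}\lesssim\varpi(v)\ \text{ for all $\alpha$ and $v$}.$$
We shall often use $|\pa_v^\alpha\hv|\lesssim\gamma^{-|\alpha|}$ for $\alpha\ne0$, and the product rule
\begin{equation}\label{prod}
\|ab\|_{H^s_x}\lesssim\|a\|_{H^{s_1}_x}\|b\|_{H^{s_2}_x},\qquad0\le s\le\min(s_1,s_2),\quad s_1+s_2\ge s+2.
\end{equation}

\subsection{Light waves}
Let $\P$ be the orthogonal projection onto $k^\perp$, with $\P=I$ if $k=0$. For real $\omega\ne0$ with $|\omega|\ge c|k|$, set $d=\omega-k\cdot\hv$.

\begin{lemma}\label{symb}
We have $|d|\ge|\omega|/(2\gamma^2)$ and, for all $\alpha$,
$$|\pa_v^\alpha d^{-1}|\lesssim|d|^{-1},\qquad|k|\,|\pa_v^\alpha(\P\hv/d)|\lesssim\gamma.$$
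\end{lemma}

\begin{proof}
The first bound follows from $1-\eps|\hv|\ge1/(2\gamma^2)$. It implies
$$c^2|k|^2-(k\cdot\hv)^2\le2|\omega||d|\le4\gamma^2d^2.$$
The left side dominates both $|k|^2|\P\hv|^2$ and $\gamma^2|\na_vd|^2=|k-\eps^2(k\cdot\hv)\hv|^2$. Hence $|k||\P\hv|\le2\gamma|d|$ and $|\na_vd|\le2|d|$. We also have $|k||\pa_v^\alpha\hv|\lesssim\gamma^{2-|\alpha|}|d|$ for $\alpha\neq0$, so that $|\pa_v^\alpha d|\lesssim|d|$ for all $\alpha$. The Leibniz rule concludes the proof.
\end{proof}

By rotational symmetry around $k$, for $j=1,2$ and $e\in\mathbb C^3$,
$$\int\frac{\P\hv\,(e\cdot\na_v\mu)}{d^j}\,dv=-\pi_j\P e,\qquad\pi_j(\omega,k)=-\frac1{\operatorname{rk}\P}\int\frac{\P\hv\cdot\na_v\mu}{d^j}\,dv.$$
The quantity $\omega^j\pi_j$ is even in $\omega$ and radial in $k$. It equals $1+O(\eps)$ uniformly, because $|\omega/d-1|\le2\eps\gamma|v|$ and $\int\mu=1$. For small $\eps$, the intermediate value theorem thus gives $\Omega_k>c|k|$, radial in $k$, such that $\omega=\pm\Omega_k$ solves
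\begin{equation}\label{disp}
\omega^2=c^2|k|^2+\omega\pi_1(\omega,k),\qquad\text{with }\ \tfrac12\le\Omega_k^2-c^2|k|^2\le2.
\end{equation}
In particular $\Omega_k\gtrsim\jp k$. From now on $\omega=\pm\Omega_k$. Define $\nu_k=1+c^2|k|^2/\omega^2+\pi_2\in[1,6]$ and, for $e=\P e$,
$$\Lambda_\omega(f_k,E_k,B_k)=\P E_k-\frac c\omega k\times B_k+\int\frac{\P\hv}{id}f_k\,dv,\qquad\mathcal V_\omega e=\Big(\frac{e\cdot\na_v\mu}{id},\ e,\ \frac c\omega k\times e\Big).$$
The equations for the $k$-th mode are
$$\pa_tf_k=-ik\cdot\hv f_k-E_k\cdot\na_v\mu-\na_v\cdot(Kf)_k,\quad\pa_tE_k=ick\times B_k-j(f_k),\quad\pa_tB_k=-ick\times E_k.$$
They give
$$\pa_t\Lambda_\omega=-i\Big(\frac{c^2|k|^2}\omega+\pi_1\Big)\P E_k+ick\times B_k-\int\frac{\omega\P\hv}df_k\,dv+\int(Kf)_k\cdot\na_v\Big(\frac{\P\hv}{id}\Big)dv.$$
By \eqref{disp}, the first three terms add up to $-i\omega\Lambda_\omega$. Likewise $e^{-i\omega t}\mathcal V_\omega e$ solves the linearized equations and carries no charge. We compute $\Lambda_\omega\mathcal V_\omega e=\nu_ke$. Also $\Lambda_{-\omega}\mathcal V_\omega e=0$, since $\Lambda_{-\omega}$ oscillates as $e^{i\omega t}$ along any solution of the linearized equations.

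We define the amplitudes $e=(e_+,e_-)$ and the oscillatory part of the solution by
$$e_{\pm,k}=\nu_k^{-1}\Lambda_{\pm\Omega_k}(f_k,E_k,B_k),\qquad(f^\os,E^\os,B^\os)_k=\sum_\pm\mathcal V_{\pm\Omega_k}e_{\pm,k}.$$
The latter is real, since $\overline{e_{+,k}}=e_{-,-k}$. By the above and Lemma~\ref{symb},
\begin{equation}\label{amp}
\pa_te_{\pm,k}\pm i\Omega_ke_{\pm,k}=\sn_{\pm,k},\qquad\|\sn\|_{H^n}\lesssim\|(E,B)\|_{H^n}\|\jp v^3f\|_{L^2_vH^n_x}.
\end{equation}

\subsection{The exact Darwin field}
Set $(h,E^\sv,B^\sv)=(f,E,B)-(f^\os,E^\os,B^\os)$. Both functionals $\Lambda_{\pm\Omega_k}$ vanish on its $k$-th mode. Take the sum and the difference of these two relations, and use $\na_x\cdot E^\sv=\rho(h)$, $\na_x\cdot B^\sv=0$ and $\int B\,dx=0$. We find
$$(E^\sv,B^\sv)=\sF[h],$$
where $\sF=(\sE,\mathsf B)$ is defined by $\sF[G]_0=0$ and, for $k\ne0$,
$$\sE[G]_k=\int\Big(-\frac{ik}{|k|^2}+\frac{i(k\cdot\hv)\P\hv}{\Omega_k^2-(k\cdot\hv)^2}\Big)G_k\,dv,\qquad\mathsf B[G]_k=\frac{i\Omega_k^2}{c|k|^2}\int\frac{k\times\hv}{\Omega_k^2-(k\cdot\hv)^2}G_k\,dv.$$
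Expanding the denominators would produce the moments of increasing order used in \cite{HKNR}. Since $\Omega_k^2-(k\cdot\hv)^2\ge\Omega_k^2/\gamma^2$, Lemma~\ref{symb} gives
\begin{equation}\label{sigma}
\sF[G]_k=\frac1{|k|}\int\sigma(k,v)G_k\,dv,\qquad|\pa_v^\alpha\sigma|\lesssim\jp v^2,\qquad\Big|\sigma^E+\frac{ik}{|k|}\Big|\lesssim\eps\jp v^2,
\end{equation}
where $\sigma^E$ is the electric part of $\sigma$. In particular $\|\sF[G]\|_{H^{j+1}}\lesssim\|\jp v^4G\|_{L^2_vH^j_x}$.

The momentum and the displacement that the waves impart to a free particle are
$$\chi[e]_k=\sum_\pm\frac i\omega\Big(e_{\pm,k}+k\,\frac{\hv\cdot e_{\pm,k}}d\Big),\qquad\xi[e]_k=-\sum_\pm\frac1\omega\na_v\frac{\hv\cdot e_{\pm,k}}d.$$
By Lemma~\ref{symb}, both are $O_{n+1}(\gamma\|e\|_{H^n})$. Write $\chi=\chi[e]$ and $\xi=\xi[e]$. We have $K^\os_k=\sum_\pm\omega^{-1}(d\,e_{\pm,k}+k\,\hv\cdot e_{\pm,k})$, so that \eqref{amp} yields
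\begin{equation}\label{hom}
\cT_0\chi=K^\os+\chi[\sn],\qquad\cT_0\xi=(\na_v\hv)\chi+\xi[\sn].
\end{equation}
Moreover $f^\os=-\chi\cdot\na_v\mu$. Consequently
\begin{equation}\label{eqh}
\cT h=-E^\sv\cdot\na_v\mu+Q,\qquad Q=\chi[\sn]\cdot\na_v\mu+K\cdot\na_v(\chi\cdot\na_v\mu).
\end{equation}

\section{Set up of the bootstrap argument}\label{S3}

For fixed $\eps$, it is classical that \eqref{VM} is locally well-posed in $H^n_r\times H^n$ and that solutions persist as long as this norm is bounded \cite{Wol,AU,Deg}. The a priori estimates below are written for smooth solutions; the general case follows by approximating the data.

Fix $T\ge1$ and set $\theta(v)=\gamma/(\gamma+T)$, so that
$$\theta\le\min(1,\gamma/T),\qquad\theta^{-1}\le2T.$$
A \emph{weight} is a product $\varpi$ of powers of $\jp v$, $\gamma$ and $\theta$. It satisfies $|\pa_v^\alpha\varpi|\lesssim\varpi$. For a multi-index $\alpha=(\alpha_x,\alpha_v)$ we set
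$$D^\alpha=\theta^{|\alpha_v|}\pa^\alpha_{x,v},\qquad\|G\|_{j,q}=\sum_{|\alpha|\le j}\|\jp v^qD^\alpha G\|_{L^2}.$$
Let $m=n$ if $\fa=2/3$, and $m=n-6$ if $\fa=1$. Let $M\ge1$ be large and $\kappa\in(0,1)$ be small. We assume that $M^2\delta T\le\kappa$ and that, on an interval $[0,T_*]\subset[0,T]$,
\begin{equation}\label{boot}
\sup_t\big(\|e\|_{H^n}+\|h\|_{n,6}\big)+\|\sF[h]\|_{L^2_tH^{n+1/2}}\le M\delta,\qquad T\|\sF[h]\|_{L^1_tH^m}\le\kappa.
\end{equation}
All norms in time are taken on $[0,T_*]$. Implicit constants never depend on $\eps,\delta,T,M$ or $\kappa$.

\begin{proposition}\label{key}
If $\eps$ and $\kappa$ are small enough, depending only on $\mu,n,r$, then \eqref{boot} implies
$$\sup_t\big(\|e\|_{H^n}+\|h\|_{n,6}\big)+\|\sF[h]\|_{L^2_tH^{n+1/2}}\lesssim\delta,\qquad\sup_t\|h\|_{n,r}\lesssim\delta T^{1/2}.$$
If $\fa=1$, it also implies $\|\sF[h]\|_{L^1_tH^m}\lesssim\delta$.
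\end{proposition}

The bound on $e$ is immediate. By Lemma~\ref{symb}, $\|e(0)\|_{H^n}+\|h(0)\|_{H^n_r}\lesssim\delta$. By \eqref{boot}, both factors in the bound \eqref{amp} on $\sn$ are $\lesssim M\delta$. Therefore, for every $q$,
\begin{equation}\label{quad}
K=O_n(M\delta),\qquad\|\sn\|_{H^n}\lesssim M^2\delta^2\le\frac\delta T,\qquad\|e\|_{H^n}\lesssim\delta,\qquad Q=O_n\Big(\frac\delta T\jp v^{-q}\Big).
\end{equation}

\section{Weighted Sobolev bounds}\label{S4}

\subsection{Oscillation-center variables}
Let $\zeta=\zeta_0(\gamma/T)$, where $\zeta_0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$\Psi(t,x,v)=(x-\zeta\xi,\ v-\zeta\chi).$$
We have $\gamma\le3T\theta$ on the support of $\zeta$. Hence
\begin{equation}\label{Psi}
\Psi-\mathrm{id}=O_{n+1}(\delta T\theta),\qquad\delta T\theta\le\min(\kappa,\delta\jp v).
\end{equation}
For small $\kappa$, the maps $\Psi_\tau=\mathrm{id}+\tau(\Psi-\mathrm{id})$, $0\le\tau\le1$, are therefore diffeomorphisms of $\T^3\times\R^3$ close to the identity in $C^1$. They change weights by bounded factors, and $(\na\Psi_\tau)^{-1}=I+O_n(\delta T\theta)$. We write $G^\flat=G\circ\Psi^{-1}$ and $g=h^\flat$.

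\begin{lemma}\label{NF}
There is a vector field $W=(0,K^\sv)+R$ on $\T^3\times\R^3$, with $R=O_n(\delta\theta)$, such that
\begin{equation}\label{eqg}
\cL g=(Q-E^\sv\cdot\na_v\mu)^\flat,\qquad\cL:=\cT_0+W^\flat\cdot\na.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqh} and the chain rule, \eqref{eqg} holds with $W=\cT\Psi-(\widehat{v-\zeta\chi},0)$. By \eqref{hom}, the two components of $R$ are
\begin{align*}
R^x&=\big[\hv-\widehat{v-\zeta\chi}-\zeta(\na_v\hv)\chi\big]-K\cdot\na_v(\zeta\xi)-\zeta\xi[\sn],\\
R^v&=(1-\zeta)K^\os-K\cdot\na_v(\zeta\chi)-\zeta\chi[\sn].
\end{align*}
By Taylor's formula the bracket is $O_n(\gamma^{-2}(\delta\gamma)^2)$, and $\delta^2\le\delta/T\lesssim\delta\theta$. The term $(1-\zeta)K^\os$ is $O_n(\delta)$ and is supported where $\theta\ge1/2$. By \eqref{quad} and \eqref{Psi}, the other terms are $O_n(M\delta\cdot\delta T\theta)$ or $O_n(\delta T^{-1}\cdot T\theta)$.
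\end{proof}

\begin{lemma}\label{comp}
Let $\varpi$ be a weight, $u>0$, and let $j,s'\in\{0,\dots,n\}$.
\begin{enumerate}
\item[(a)] $\|G^\flat\|_{j,q}\simeq\|G\|_{j,q}$ and $\|G^\flat\|_{H^j_q}\simeq\|G\|_{H^j_q}$.
\item[(b)] If $a=O_j(u\varpi)$, $|\beta|\le j$ and $j-|\beta|+s'\ge2$, then $\|(\pa^\beta a^\flat)G\|_{0,q}\lesssim u\|\varpi G\|_{s',q}$.
\item[(c)] If $a=O_{j+s}(u\varpi)$ with $s\in\{\frac12,1\}$, and $|\beta|\le j$, then $\|\jp v^{-3}\varpi^{-1}\pa^\beta(a^\flat-a)\|_{L^2}\lesssim\delta^su$.
\item[(d)] If $j\ge1$ and $0\le s\le1$, then $\|\sF[G^\flat]-\sF[G]\|_{H^{j+s}}\lesssim\delta^{1-s}\|G\|_{j,6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(\pa_iG^\flat)\circ\Psi=\pa_iG+\sum_lp_{il}\pa_lG$ with $p_{il}=O_n(\delta T\theta)$. By induction, for $|\alpha|\le n$,
$$(\pa^\alpha G^\flat)\circ\Psi=\pa^\alpha G+\sum_{1\le|\beta|\le|\alpha|}p_{\alpha\beta}\pa^\beta G,\qquad p_{\alpha\beta}=O_{n-|\alpha|+|\beta|}\big(\delta T\theta^{\max(1,|\beta_v|-|\alpha_v|)}\big).$$
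By \eqref{prod}, the sum multiplied by $\jp v^q\theta^{|\alpha_v|}$ is $O(\kappa)\|G\|_{j,q}$ in $L^2$ when $|\alpha|\le j$. The same holds without the powers of $\theta$. This proves (a), even with any weight in place of $\jp v^q$ and with $\Psi_\tau$ in place of $\Psi$. Applied to $a=O_j(u\varpi)$, the formula gives
\begin{equation}\label{aflat}
(\pa^\beta a^\flat)\circ\Psi=\pa^\beta a+O_{j-|\beta|}(\delta T\theta\,u\varpi).
\end{equation}
To get (b), compose with $\Psi$ and use \eqref{aflat}, \eqref{prod} and (a).

For (c), by \eqref{aflat} and $T\theta\le\jp v$, it is enough to estimate $b\circ\Psi-b$ for $b=\pa^\beta a$. In the norm of (c), this difference is $\lesssim u$ if $b=O_0(u\varpi)$. If $b=O_1(u\varpi)$ it is $\lesssim\delta u$, because it equals $\int_0^1(\Psi-\mathrm{id})\cdot(\na b)\circ\Psi_\tau\,d\tau$. For $s=\frac12$, split $b$ at the frequency $|k|=1/\delta$.

For (d), the case $s=1$ follows from (a). By interpolation it remains to treat $s=0$. The function $G_\tau=G^\flat\circ\Psi_\tau$ satisfies $\pa_\tau G_\tau=V_\tau\cdot\na G_\tau$, with $V_\tau=(\na\Psi_\tau)^{-1}(\Psi-\mathrm{id})=O_n(\delta\jp v)$. In $\sF[V_\tau\cdot\na G_\tau]$ we integrate the $v$-derivative by parts. The factor $|k|^{-1}$ in \eqref{sigma} compensates for the $x$-derivative. Thus $\|\sF[\pa_\tau G_\tau]\|_{H^j}\lesssim\delta\|G_\tau\|_{j,6}\lesssim\delta\|G\|_{j,6}$.
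\end{proof}

\subsection{Energy estimates}
Set $w(t)=\delta+T\|\sF[h](t)\|_{H^m}$. By \eqref{boot}, Lemma~\ref{NF} and $m\ge3$,
\begin{equation}\label{W}
\|W^\flat\|_{W^{1,\infty}}+T\|\jp v^{-1}W^\flat\|_{L^\infty}\lesssim w,\qquad\int_0^{T_*}w\,dt\le2\kappa.
\end{equation}

\begin{lemma}\label{commu}
For $|\alpha|\le j\le n$, we have $\cL D^\alpha G=D^\alpha\cL G+\mathcal A_\alpha G+\mathcal B_\alpha G-\cC_\alpha G$, where
$$\|\mathcal A_\alpha G\|_{0,q}\lesssim\frac1T\sum_{|\beta|\le j,\ |\beta_v|<|\alpha_v|}\|D^\beta G\|_{0,q},\qquad\|\mathcal B_\alpha G\|_{0,q}\lesssim w\|G\|_{j,q},$$
$$\cC_\alpha G=\theta^{|\alpha_v|}\sum_{\beta\le\alpha,\ |\beta|>m}\binom\alpha\beta\pa^\beta(K^\sv)^\flat\cdot\na_v\pa^{\alpha-\beta}G.$$
The last term vanishes if $j\le m$, and in any case $\|\cC_\alpha G\|_{0,q}\lesssim T\|\sF[h]\|_{H^n}\|G\|_{m,q}$.
\end{lemma}

\begin{proof}
The term $\mathcal A_\alpha$ is the commutator with $\hv\cdot\na_x$. Its bound follows from $\theta|\pa_v^\beta\hv|\lesssim1/T$ for $\beta\ne0$. The term $\mathcal B_\alpha$ collects $(W^\flat\cdot\na\theta^{|\alpha_v|})\pa^\alpha G$, the commutator with $R^\flat\cdot\na$, and the terms of the commutator with $(K^\sv)^\flat\cdot\na_v$ for which $|\beta|\le m$. Both $R$ and $K^\sv$ are $O_m(w\theta)$, and $R=O_n(w\theta)$. So Lemma~\ref{comp}(b) applies with $s'=|\beta|-1$.

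If $\cC_\alpha\ne0$, then $m=n-6\ge6$ and $|\alpha-\beta|\le5$. We then apply Lemma~\ref{comp}(b) to $K^\sv=O_n(T\|\sF[h]\|_{H^n}\theta)$ with $s'=m-1-|\alpha-\beta|$.
\end{proof}

We now estimate $D^\alpha g$ in weighted $L^2$, using \eqref{eqg}, \eqref{quad}, \eqref{W} and Gronwall's lemma. This gives
\begin{equation}\label{crude}
\begin{aligned}
\sup_t\|g\|_{m,r}&\lesssim\delta+\|\sF[h]\|_{L^1_tH^m},\\
\sup_t\|g\|_{n,r}&\lesssim\delta+\|\sF[h]\|_{L^1_tH^n}\big(1+T\sup_t\|g\|_{m,r}\big).
\end{aligned}
\end{equation}

\section{Penrose stability and consequences}\label{S5}

\subsection{Averaging estimates}
We start with two facts on velocity averages. The first is
\begin{equation}\label{trace}
\Big\|\int e^{-itk\cdot\hv}\phi\,dv\Big\|_{L^2(\R_t)}\lesssim|k|^{-1/2}\|\jp v^3\phi\|_{L^2_v}.
\end{equation}
To prove it, take $k$ along the first axis and use $\hv_1$ as a variable in place of $v_1$. Then apply Plancherel's theorem in $\hv_1$ and Cauchy-Schwarz in $(v_2,v_3)$, noting that $\pa_{v_1}\hv_1\ge\gamma^{-3}$.

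Next, $\na_{\hv}=\gamma(I+\eps^2v\otimes v)\na_v$ has coefficients that are $O(\jp v^3)$, as are all their derivatives. Integration by parts therefore gives, for $y\in\R^3$,
\begin{equation}\label{ibp}
y^\alpha\int e^{-iy\cdot\hv}\phi\,dv=\int e^{-iy\cdot\hv}\phi_\alpha\,dv,\qquad|\phi_\alpha|\lesssim\jp v^{3|\alpha|}\sum_{|\beta|\le|\alpha|}|\pa_v^\beta\phi|.
\end{equation}

A \emph{two-scale source} is a function $S(t,x,v)=\mathsf S(t,x,x-t\hv,v)$, where $\mathsf S(t,x,z,v)$ has zero mean in $x$. We set
$$\|S\|_\cZ=\inf\|\jp v^{27}\mathsf S\|_{L^2_tH^{1/2}_xH^5_{z,v}},\qquad\|S\|_\cN=\inf_{S=S_1+S_2}\Big(\int_0^{T_*}\|S_1\|_{0,6}\,dt+\|S_2\|_\cZ\Big),$$
where the first infimum is over all such $\mathsf S$. Expand $\jp v^{12}\mathsf S$ in Fourier series in $z$ and in Fourier integrals in the variable $\hv$, extending it by zero for $|\hv|\ge c$. Five derivatives in $\hv$ cost a factor $\jp v^{15}$, and $\jp{l,\eta}^{-8}$ is integrable in dimension six. By Cauchy-Schwarz we may thus write
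\begin{equation}\label{atoms}
\begin{gathered}
S=\sum_l\int U_{l,\eta}(t,x)\,\Xi_{l,\eta}\,d\eta,\qquad\Xi_{l,\eta}=\jp v^{-12}e^{il\cdot(x-t\hv)+i\eta\cdot\hv},\\
\sum_l\int\jp{l,\eta}\|U_{l,\eta}\|_{L^2_tH^{1/2}}\,d\eta\lesssim\|S\|_\cZ,
\end{gathered}
\end{equation}
where each $U_{l,\eta}$ has zero mean.

\begin{lemma}\label{free}
Let $q\in\{0,2\}$ and $|\pa_v^\alpha\sigma(k,v)|\lesssim\jp v^q$ for all $\alpha$. If $\cT_0G=S_1+\na\cdot J+S_2$, then
$$\Big(\sum_{k\ne0}\frac1{|k|}\Big\|\int\sigma G_k\,dv\Big\|_{L^2_t}^2\Big)^{1/2}\lesssim\|G(0)\|_{0,q+3}+\int_0^{T_*}\big(\|S_1\|_{0,q+3}+T\|J\|_{0,q+3}\big)dt+\|S_2\|_\cZ.$$
\end{lemma}

\begin{proof}
We use Duhamel's formula. The terms with $G(0)$ and $S_1$ are bounded by \eqref{trace} and Minkowski's inequality. After an integration by parts in $v$, the contribution of $J=(J^x,J^v)$ is
$$\int_0^t\!\!\int e^{-i(t-s)k\cdot\hv}\Big[i\sigma k\cdot J^x_k-J^v_k\cdot\na_v\sigma+i(t-s)\sigma\,k\cdot(\na_v\hv)J^v_k\Big](s)\,dv\,ds.$$
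It is bounded in the same way. The factor $|k|T$ is compensated by $|k|^{-1/2}$ from the left side and $|k|^{-1/2}$ from \eqref{trace}.

By \eqref{atoms}, we may assume that $S_2=U\Xi_{l,\eta}$. Its contribution is
$$\int_0^tU_{k-l}(s)\,\Theta_k\big(kt-(k-l)s-\eta\big)\,ds,\qquad\Theta_k(y)=\int e^{-iy\cdot\hv}\sigma\jp v^{-12}\,dv.$$
By \eqref{ibp}, $|\Theta_k(y)|\lesssim\jp y^{-2}$. Only $k\ne0$ and $k\ne l$ occur, so the kernel has bounded integrals both in $t$ and in $s$. Schur's test bounds the $L^2_t$ norm by $C\|U_{k-l}\|_{L^2_t}$, and we sum the squares over $k$.
\end{proof}

\begin{lemma}\label{dual}
If $\cL G=S$, then $\sup_t\|G\|_{0,6}\lesssim\|G(0)\|_{0,6}+\|S\|_\cN$.
\end{lemma}

\begin{proof}
Fix $t_0\le T_*$. Let $\psi$ solve $\cT_0\psi+\na\cdot(W^\flat\psi)=0$ on $[0,t_0]$, with $\|\psi(t_0)\|_{0,-6}=1$. By \eqref{W}, $\|\psi(t)\|_{0,-6}\lesssim1$. Since $\frac d{dt}\iint G\psi=\iint S\psi$, it is enough to bound the time integral of $\iint S\psi$ when $S=U\Xi$ with $\Xi=\Xi_{l,\eta}$. As $\cT_0\Xi=0$, we have
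$$\cT_0(\Xi\psi)=-\na\cdot(W^\flat\Xi\psi)+\psi\,W^\flat\cdot\na\Xi,\qquad|\na\Xi|\lesssim T\jp{l,\eta}\jp v^{-12}.$$
By \eqref{W} and Lemma~\ref{free} with $\sigma=1$, the nonzero modes of $\rho(\Xi\psi)$ are bounded in $L^2(0,t_0;H^{-1/2})$ by $C\jp{l,\eta}$. We pair this with $U$, which has zero mean, and use \eqref{atoms}.
\end{proof}

\subsection{Penrose inversion}

\begin{lemma}\label{penrose}
Let $\cT_0G+\sE[G]\cdot\na_v\mu=S$ and $\cT_0G^0=S$, with $G(0)=G^0(0)$. For $\eps$ small, all $k\ne0$ and all integers $N\ge0$,
$$\|\jp{kt}^N\sF[G]_k\|_{L^2_t}\lesssim\|\jp{kt}^N\sF[G^0]_k\|_{L^2_t}.$$
\end{lemma}

\begin{proof}
Duhamel's formula gives the Volterra equation
$$\sF[G]_k+\mathcal K_k*_t\sE[G]_k=\sF[G^0]_k,\qquad\mathcal K_k(t)=\frac1{|k|}\int e^{-itk\cdot\hv}\sigma\otimes\na_v\mu\,dv.$$
By \eqref{ibp}, $|\mathcal K_k(t)|\lesssim\jp{kt}^{-N}$ for every $N$. By \eqref{sigma}, the electric block of $\mathcal K_k$ differs from $\mathcal K^0_k(t)=t\widehat\mu(kt)\,k\otimes k/|k|^2$ by at most $C\min(\eps\jp{kt},\jp{kt}^{-2})$. This difference is $O(\eps^{1/3})$ in $L^1_t$.

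By \eqref{Pen} and the Laplace transform, $I+\mathcal K_k^0*_t$ is invertible on $L^2(0,T_*)$, uniformly in $k$ and $T_*$. For small $\eps$ we obtain the bound on $\sE[G]_k$ with $N=0$, and then the bound on $\sF[G]_k$. For $N\ge1$, multiply the equation by $(|k|t)^N$, expand $t^N=((t-s)+s)^N$ inside the convolution, and argue by induction.
\end{proof}

\subsection{Conclusion}
Set $\cY_j(G)=\sup_t\|G\|_{j,6}+\|\sF[G]\|_{L^2_tH^{j+1/2}}$.

\begin{proposition}\label{linear}
If $j\le n$ and $\cL G+\sE[G]\cdot\na_v\mu=S$, then
$$\cY_j(G)\lesssim\|G(0)\|_{j,6}+\sum_{|\alpha|\le j}\|D^\alpha S-\cC_\alpha G\|_\cN.$$
\end{proposition}

\begin{proof}
Let $X$ be the sum of the right side and $\kappa\cY_j(G)$. If $\alpha_v=0$, Lemma~\ref{commu} shows that $G_\alpha=D^\alpha G$ solves
$$\cT_0G_\alpha+\sE[G_\alpha]\cdot\na_v\mu=D^\alpha S-\cC_\alpha G+\mathcal B_\alpha G+(\na\cdot W^\flat)G_\alpha-\na\cdot(W^\flat G_\alpha).$$
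Lemma~\ref{penrose}, Lemma~\ref{free} with $q=2$, and \eqref{W} then give $\|\sF[G]\|_{L^2_tH^{j+1/2}}\lesssim X$.

For every $|\alpha|\le j$, the function $D^\alpha(\sE[G]\cdot\na_v\mu)$ is a two-scale source that does not depend on $z$. By what we just proved, its norm is $\lesssim X$. Lemmas~\ref{commu} and~\ref{dual} yield
$$\sup_t\|D^\alpha G\|_{0,6}\lesssim X+\sum_{|\beta|\le j,\ |\beta_v|<|\alpha_v|}\sup_t\|D^\beta G\|_{0,6}.$$
An induction on $|\alpha_v|$ gives $\cY_j(G)\lesssim X$. We absorb $\kappa\cY_j(G)$ for $\kappa$ small.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{S6}

Write \eqref{eqg} as $\cL g+\sE[g]\cdot\na_v\mu=S$, with
$$S=(\sE[g]-\sE[h])\cdot\na_v\mu+\big(E^\sv\cdot\na_v\mu-(E^\sv\cdot\na_v\mu)^\flat\big)+Q^\flat.$$
We bound the three terms by Lemma~\ref{comp}(d), (c) and (a) respectively. Using \eqref{boot} and $M^2\delta T\le1$, we get
$$\int_0^{T_*}\|S\|_{n,6}\,dt\lesssim M\delta^2T+\delta^{1/2}T^{1/2}M\delta+\delta\lesssim\delta.$$
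Lemma~\ref{comp}(d) also gives $\|\sF[g]-\sF[h]\|_{L^2_tH^{n+1/2}}\lesssim M\delta(\delta T)^{1/2}\le\delta$. Hence, by Proposition~\ref{linear},
\begin{equation}\label{top}
\cY_n(h)\lesssim\delta+\sum_{|\alpha|\le n}\|\cC_\alpha g\|_\cN.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{key} for $\fa=2/3$]
Here $m=n$, so $\cC_\alpha=0$ and $\cY_n(h)\lesssim\delta$. Then $\|\sF[h]\|_{L^1_tH^n}\lesssim\delta T^{1/2}$, and the first line of \eqref{crude} gives $\|h\|_{n,r}\lesssim\delta T^{1/2}$.
\end{proof}

The case $\fa=1$ of Proposition~\ref{key} is proved in the next section. We now deduce the theorem in both cases.

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $1\le T\le\lambda_0\delta^{-\fa}$, and fix $\kappa$ as in Proposition~\ref{key}. Choose $M$ larger than twice the constant in that proposition, and so large that \eqref{boot} holds for small $T_*$. In both cases the proposition gives
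$$T\|\sF[h]\|_{L^1_tH^m}\lesssim\delta T^{1/\fa}\le\lambda_0^{1/\fa}.$$
For $\lambda_0$ small, we thus have $M^2\delta T\le\kappa$, and both inequalities in \eqref{boot} improve by a factor two. Since $\|h\|_{n,r}$ and $\|(E,B)\|_{H^n}$ stay bounded, a continuity argument shows that the solution exists on $[0,T]$ and that the proposition holds with $T_*=T$.

Given $t\in I_\delta$, take $T=\max(1,t)$. We have $\theta^{-1}\le2T$, $\|f^\os\|_{H^n_r}\lesssim\delta$ and $\|\sF[h]\|_{H^n}\lesssim\|h\|_{n,6}$. This gives \eqref{res1} and \eqref{res2}. Finally let $(E^\lin,B^\lin)$ be the wave with amplitudes $e^{\mp it\Omega_k}e_{\pm,k}(0)$. Then \eqref{res3} and the $L^1_t$ bound follow from \eqref{amp}, \eqref{quad} and Proposition~\ref{key}.
\end{proof}

\section{Proof of Theorem~\ref{thm} (case $\fa=1$)}\label{S7}

In this section $n\ge12$, $r\ge27$ and $m=n-6$. We show that $g$ stays within $O(\delta T^{-1/2})$ of a reference solution that is smooth along free transport.

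\subsection{The reference solution}
Let $g^\ell$ solve $\cT_0g^\ell+\sE[g^\ell]\cdot\na_v\mu=0$ with $g^\ell(0)=g(0)$. By Lemma~\ref{comp}(a), $\|g(0)\|_{H^n_{27}}\lesssim\delta$. We use \eqref{trace}, \eqref{ibp} and Lemma~\ref{penrose} with $N=0$ and $N=6$. Since $|k|^n\jp t^6\lesssim|k|^n+|k|^{n-6}\jp{kt}^6$, we obtain
\begin{equation}\label{lindecay}
\|\jp t^6\sF[g^\ell]\|_{L^2_tH^n}\lesssim\delta,\qquad\text{hence}\qquad\|\jp t^5\sF[g^\ell]\|_{L^1_tH^n}\lesssim\delta.
\end{equation}
Let $\bar R(t,v)$ and $\bar Q(t,v)$ be the means in $x$ of $R$ and $Q$. The averaging estimates give no gain on these means, so we include them in the reference solution $g_1$:
$$\cT_0g_1+\bar R\cdot\na g_1=\bar Q-\sE[g^\ell]\cdot\na_v\mu,\qquad g_1(0)=g(0).$$
We write $G^\sharp(t,z,v)=G(t,z+t\hv,v)$.

\begin{lemma}\label{ref}
For $|\alpha|\le m+1$ and $t\le T_*$, we have $\|(D^\alpha g_1)^\sharp\|_{H^5_{27}}\lesssim\delta$. Moreover,
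$$\|\na_vg_1\|_{m,6}\lesssim\delta\jp t,\qquad\|\sF[g_1]-\sF[g^\ell]\|_{L^2_tH^{m+1}}\lesssim\delta^2.$$
\end{lemma}

\begin{proof}
We have $(\na_vG)^\sharp=(\na_v-t(\na_v\hv)\na_z)G^\sharp$. Therefore
$$\pa_tg_1^\sharp+V\cdot\na g_1^\sharp=\bar Q-(\sE[g^\ell]\cdot\na_v\mu)^\sharp,\qquad V=\big(\bar R^x-t(\na_v\hv)\bar R^v,\ \bar R^v\big).$$
The field $V$ does not depend on $z$. Since $t\theta\le\gamma$, it is $O(\delta)$ together with all its derivatives. Consider
$$Y(t)=\sum_{|\alpha|\le n}\|\jp v^{27}\theta^{(|\alpha_v|-5)_+}\pa^\alpha g_1^\sharp\|_{L^2}.$$
Commuting with $V\cdot\na$ does not increase the number of $v$-derivatives. For the source we use $\theta^{(b-5)_+}\jp t^b\lesssim\jp t^5\gamma^n$ for $b\le n$, and the decay of $\mu$. This gives
$$Y'\lesssim\delta Y+\delta/T+\jp t^5\|\sF[g^\ell]\|_{H^n},$$
so $Y\lesssim\delta$ by \eqref{lindecay}. The function $(D^\alpha g_1)^\sharp$ is a combination of the $D^\beta g_1^\sharp$ with $|\beta|\le|\alpha|$, whose coefficients are bounded with all their derivatives. As $m+1=n-5$, the first bound follows. The second one follows from the first and the formula for $(\na_vG)^\sharp$.

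Finally, $(g_1-g^\ell)^\sharp=\int_0^t(\bar Q-V\cdot\na g_1^\sharp)\,ds$, and $\bar Q$ does not contribute to $\sF$. By \eqref{ibp},
$$\|\sF[G]\|_{H^{m+1}}\lesssim\jp t^{-2}\sum_{|\beta|\le m}\|\pa_z^\beta G^\sharp\|_{H^2_{10}}.$$
Hence $\|\sF[g_1-g^\ell]\|_{H^{m+1}}\lesssim\delta^2\jp t^{-1}$.
\end{proof}

The first bound has two consequences. For $|\alpha|\le m+1$, for any $U=O_{1/2}(u(t))$ with zero mean in $x$, and for any function $a$,
\begin{equation}\label{use}
\|U\,D^\alpha g_1\|_\cZ\lesssim\delta\|u\|_{L^2_t},\qquad\|a\,D^\alpha g_1\|_{0,6}\lesssim\delta\|\jp v^{-3}a\|_{L^2}.
\end{equation}
The second inequality uses the embedding of $H^5_{z,v}$ into $L^\infty$. We shall apply \eqref{use} to products of the form $D^\alpha(a\cdot\na g_1)$, writing $a\cdot\na=\theta^{-1}a\cdot\theta\na$.

\subsection{The difference}

\begin{lemma}\label{diff}
The function $g_2=g-g_1$ satisfies $\cY_m(g_2)\lesssim\delta T^{-1/2}$. Moreover $\|\sF[h]\|_{L^1_tH^m}\lesssim\delta$.
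\end{lemma}

\begin{proof}
Let $\mathsf Z=\sF[h]-\sF[g^\ell]-\sF[g_2]=(\sF[h]-\sF[g])+(\sF[g_1]-\sF[g^\ell])$, with electric part $\mathsf Z^E$. By Lemmas~\ref{comp}(d) and~\ref{ref},
\begin{equation}\label{Z}
\|\mathsf Z\|_{L^2_tH^{m+1}}\lesssim M\delta^2T^{1/2}+\delta^2\lesssim\delta T^{-1/2}.
\end{equation}
Let $a=Q-E^\sv\cdot\na_v\mu$, and let $K^\ell$ be the force associated with $\sF[g^\ell]$. Then $g_2(0)=0$ and $\cL g_2+\sE[g_2]\cdot\na_v\mu=I_1+\dots+I_6$, where
\begin{align*}
I_1&=a^\flat-a,&I_2&=(W-W^\flat)\cdot\na g_1,&I_3&=-K^\ell\cdot\na_vg_1,\\
I_4&=Q-\bar Q-\mathsf Z^E\cdot\na_v\mu,&I_5&=(\bar R-R)\cdot\na g_1,&I_6&=(K^\ell-K^\sv)\cdot\na_vg_1.
\end{align*}
We estimate the first three terms in $L^1_t$. By \eqref{boot}, $\|\sF[h]\|_{L^1_tH^{m+1}}\le M\delta T^{1/2}$. Also $W=O_{m+1}((\delta+T\|\sF[h]\|_{H^{m+1}})\theta)$. Lemma~\ref{comp}(c) with $s=1$, \eqref{use}, Lemma~\ref{ref} and \eqref{lindecay} give
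\begin{align*}
\int\|I_1\|_{m,6}\,dt&\lesssim\delta(\delta+M\delta T^{1/2}),\\
\int\|I_2\|_{m,6}\,dt&\lesssim\delta^2(\delta T+M\delta T^{3/2}),\\
\int\|I_3\|_{m,6}\,dt&\lesssim\delta\|\jp t\sF[g^\ell]\|_{L^1_tH^m}\lesssim\delta^2.
\end{align*}
All three are $\lesssim\delta T^{-1/2}$, because $M\delta T\le1$.

The other three terms are two-scale sources. For $|\alpha|\le m$, the bounds \eqref{quad}, \eqref{Z} and \eqref{use} give
\begin{gather*}
\|D^\alpha I_4\|_\cZ\lesssim\delta T^{-1/2},\qquad\|D^\alpha I_5\|_\cZ\lesssim\delta^2T^{1/2}\le\delta T^{-1/2},\\
\|D^\alpha I_6\|_\cZ\lesssim\delta T\,\|\mathsf Z+\sF[g_2]\|_{L^2_tH^{m+1/2}}\lesssim\delta T^{-1/2}+\kappa\cY_m(g_2).
\end{gather*}
The first claim follows from Proposition~\ref{linear} with $j=m$, for $\kappa$ small. For the second, write $\sF[h]=\sF[g^\ell]+\mathsf Z+\sF[g_2]$. Use \eqref{lindecay} for the first term and Cauchy-Schwarz in time for the other two.
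\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for $\fa=1$]
We estimate $\cC_\alpha g=\cC_\alpha g_1+\cC_\alpha g_2$ in \eqref{top}. By Lemmas~\ref{commu} and~\ref{diff},
$$\int\|\cC_\alpha g_2\|_{0,6}\,dt\lesssim T\cdot M\delta T^{1/2}\cdot\delta T^{-1/2}\le\delta.$$
In $\cC_\alpha g_1$, at most $6\le m+1$ derivatives fall on $g_1$, so \eqref{use} applies. Write $\pa^\beta(K^\sv)^\flat=\pa^\beta K^\sv+\pa^\beta((K^\sv)^\flat-K^\sv)$. The first part gives a two-scale source of norm $\lesssim\delta T\cdot M\delta\le\delta$. By Lemma~\ref{comp}(c) with $s=\frac12$, the second part has $L^1_t$ norm $\lesssim\delta T\cdot\delta^{1/2}T^{1/2}M\delta\le\delta$.

Hence $\cY_n(h)\lesssim\delta$. By \eqref{crude} and Lemma~\ref{diff}, we get $\|g\|_{m,r}\lesssim\delta$ and then $\|g\|_{n,r}\lesssim\delta T^{1/2}$.
\end{proof}

\section{Beyond the time $1/\delta$ (Proof of Theorem~\ref{thm2})}\label{S8}

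The ponderomotive potential of a standing wave has hyperbolic rest points. We construct such a wave and place a small packet of particles at these points.

In this section $x$ stands for $x_1$, and the solutions do not depend on $x_2,x_3$. The letter $k\in2\pi\mathbb N$ denotes a large wave number, and $\alpha$ a small amplitude. We choose $k$ first and $\alpha$ afterwards. Constants may depend on $\mu,\eps,n,r,P$. They do not depend on $\alpha$, and they depend on $k$ only when they carry the index $k$. We set
$$\Omega=\Omega_{(k,0,0)},\qquad T=\frac{6P|\log\alpha|}{\alpha k}\le\alpha^{-5/4},\qquad H=c^2(\gamma-1).$$
Then $\na_vH=\hv$ and $\mu=\Phi(H)$, where $\Phi(H)=\varphi(2H+\eps^2H^2)$ is non-increasing on $[-1,\infty)$.

For fields $E=(E_1,-\pa_ta,0)$ and $B=(0,0,c\pa_xa)$, system \eqref{VM} becomes
\begin{equation}\label{1d}
\begin{gathered}
\cT_0f^\eps+(E_1+\hv_2\pa_xa)\pa_{v_1}f^\eps-(\pa_ta+\hv_1\pa_xa)\pa_{v_2}f^\eps=0,\\
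\pa_xE_1=\rho(f),\qquad\pa_t^2a-c^2\pa_x^2a=j_2(f),
\end{gathered}
\end{equation}
provided that we impose the first of the following two symmetries. Both are compatible with \eqref{1d}.
\begin{itemize}
\item[(S1)] $f$ is invariant under $(x,v_1)\mapsto(-x,-v_1)$ and under $v_3\mapsto-v_3$, $E_1$ is odd in $x$, and $a$ is even in $x$.
\item[(S2)] $f$ is invariant under $(t,v_1)\mapsto(-t,-v_1)$, and $E_1$, $a$ are even in $t$.
\end{itemize}
Under (S1) we have $j_3=0$. The equation $\pa_tE_1=-j_1$ follows from charge conservation, since both sides have zero mean.

\subsection{An approximate standing wave}

\begin{lemma}\label{wave}
Let $\eps\le\eps_1(\mu)$. There are a frequency $\omega=\Omega+O_k(\alpha^2)$ and trigonometric polynomials $U^{(j)}=(f^{(j)},E^{(j)},a^{(j)})$ in $(\tau,y)$, smooth in $v$, such that
$$(f^\app,E_1^\app,a^\app)=(\mu,0,0)+\sum_{j=1}^{10}\alpha^jU^{(j)}(\omega t,kx,v)$$
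satisfies (S1), (S2) and the Gauss law, and solves the other equations up to $O_k(\alpha^{11})$ in $C^1$. Moreover:
\begin{enumerate}
\item $a^{(1)}=\cos\tau\cos y$, $E^{(1)}=0$ and $f^{(1)}=\Phi'(H)\iota$, where $(\Omega\pa_\tau+k\hv_1\pa_y)\iota=\Omega\hv_2\pa_\tau a^{(1)}$;
\item $a^{(2)}=0$, and $\iota$, $f^{(2)}$, $kE^{(2)}$ are bounded in $C^2(|v|\le5\varrho)$ uniformly in $k$;
\item $|f^{(j)}|\le C_k\mu^{10/11}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We look for $\omega=\Omega+\alpha\omega_1+\dots+\alpha^9\omega_9$. For $U=(f,E,a)$ satisfying the Gauss law $k\pa_yE=\rho(f)$, set
$$\mathbb L(\omega)U=\Big((\omega\pa_\tau+k\hv_1\pa_y)f+(\hv_1E-\omega\hv_2\pa_\tau a)\Phi',\ \ (\omega^2\pa_\tau^2-c^2k^2\pa_y^2)a-j_2(f)\Big).$$
By \eqref{disp}, the profile in (1) solves $\mathbb L(\Omega)U^{(1)}=0$. At order $j\ge2$ we have to solve
$$\mathbb L(\Omega)U^{(j)}+\omega_{j-1}\mathbb L'(\Omega)U^{(1)}=(S,A),$$
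where $(S,A)$ is known from the previous steps and has degree at most $j$ in $\tau$ and in $y$. The function $S$ is supported in $|v|\le\varrho$. It is odd under $(y,v_1)\mapsto(-y,-v_1)$ and under $(\tau,v_1)\mapsto(-\tau,-v_1)$, and $\rho(S)$ has zero mean in $y$. The function $A$ is a derivative in $\tau$. We solve for each mode $e^{i(p\tau+ly)}$ separately. By parity in $v_2$, the unknown $a$ does not enter $\rho(f)$, and $E$ does not enter $j_2(f)$.

\emph{Case $p\ne0$.} If $20\eps\varrho\le1$, then $|p\Omega+lk\hv_1|\ge\Omega/2$ for $|v|\le\varrho$. So the first equation gives $f$ in terms of $E$ and $a$. For $l\ne0$, the Gauss law determines $E$, whose coefficient is $ikl+O(\eps/k)$. For $l=0$ we take $E=0$, and the Gauss law holds by the property of $\rho(S)$. The coefficient of $a$ in the wave equation is $\mathcal D(p\Omega,lk)$, where
$$\mathcal D(\omega,k')=c^2k'^2-\omega^2+\Pi(\omega,k'),\qquad\Pi(\omega,k')=-\int\frac{\omega\hv_2^2\Phi'}{\omega+k'\hv_1}\,dv.$$
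The function $\Pi$ is homogeneous of degree zero and even in each variable. At the points considered it is bounded uniformly in $\eps$ and $k$. If $|l|\ne|p|$, then $\mathcal D=c^2k^2(l^2-p^2)+O(1)$ with the same uniformity, so $\mathcal D\ne0$ for $\eps\le\eps_1(\mu)$. If $|l|=|p|\ge2$, then $\mathcal D=(1-p^2)\Pi(\Omega,k)\ne0$ by \eqref{disp}. If $|l|=|p|=1$, then $\mathcal D=0$, and by symmetry the four modes give a single real solvability condition. In it, $\omega_{j-1}$ has the coefficient $\frac14\pa_\omega\mathcal D(\Omega,k)$, which is nonzero because $\pa_\omega\mathcal D=-2\Omega+O(1/\Omega)$. This determines $\omega_{j-1}$, and we set these four modes of $a^{(j)}$ equal to zero.

\emph{Case $p=0$, $l\ne0$.} Now $S$ is odd in $v_1$, so $f=(S/\hv_1-E\Phi')/(ilk)$ is smooth. The Gauss law determines $E$, because $k^2l^2-\int\Phi'\,dv>0$. The wave equation determines $a$.

\emph{Case $p=l=0$.} Here $A=0$, and $S$ is both odd and even in $v_1$, so $S=0$. We take $U=0$.

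This construction preserves the symmetries. For $j=2$ we have $A=0$, while $S$ is $O(k)$, even in $v_2$, and contains only modes with $p,l\in\{0,\pm2\}$. Thus $\omega_1=0$ and $a^{(2)}=0$. Since $S$ is divided by a quantity of order $k$, we get (2).

By induction, each $f^{(j)}$ is a finite sum of derivatives $\varphi^{(i)}(|v|^2)$ with smooth coefficients. Since $\varphi$ is non-increasing, the Landau-Kolmogorov inequality on $[s,\infty)$ gives $|\varphi^{(i)}(s)|\le C_i\varphi(s)^{10/11}$ for $s\ge0$. This proves (3).
\end{proof}

\subsection{The exact solution}
Let $\psi_1(v)\ge0$ be smooth and radial, equal to $1$ for $|v|\le\varrho$ and to $0$ for $|v|\ge2\varrho$. Let $\psi_2\ge0$ be a nonzero smooth radial function supported in the unit ball of $\R^4$. Set $s=e^{-1/\alpha^2}$, $v_\pm=(0,-a^\app(0,0),\pm3\varrho)$ and
$$\mathsf p_0=\alpha s^{n-2}\sum_\pm\psi_2\Big(\frac xs,\frac{v-v_\pm}s\Big),\qquad b=\alpha^{10}\psi_1+\mathsf p_0.$$
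Then $\|\mathsf p_0\|_{H^n}\lesssim\alpha$ and $\|\mathsf p_0\|_{L^2}\simeq\alpha s^n$. We solve \eqref{1d} with $f^\eps(0)=f^\app(0)+b-\rho(b)\mu$ and with the initial fields of the approximate solution. The data satisfies (S1), and it is of size $\delta:=C_k\alpha$ for some $C_k\ge1$. By Lemma~\ref{wave}(3) and Young's inequality, $f^\app(0)-\mu/2\ge-C_k\alpha^{11}$. Hence $f^\eps\ge0$.

\begin{lemma}\label{stab}
Let $u=f^\eps-f^\app$ and $(\tilde E,\tilde B)=(E-E^\app,B-B^\app)$. For $k$ large and $\alpha$ small, the solution exists on $[0,T]$, and there $\|(\tilde E,\tilde B)\|_{W^{1,\infty}}\le\alpha^4$.
\end{lemma}

\begin{proof}
We work on an interval where $\|(\tilde E,\tilde B)\|_{L^\infty}\le\alpha^2$. Let $I=H+\alpha\iota(\omega t,kx,v)$. By Lemma~\ref{wave}(1), the terms of order $\alpha$ in $\cT I=E\cdot\hv+\alpha\cT\iota$ cancel. By Lemma~\ref{wave}(2) we then have, for $|v|\le5\varrho$,
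$$|\cT I|\le C\alpha^2k,\qquad|\na_v(f^\app-\Phi(I))|\le C\alpha^2.$$
Since $\alpha^2kT$ is small, the support of $f^\eps$ stays in $|v|\le4\varrho$.

Set $\varpi=\alpha^2k-\Phi'(I)\ge\alpha^2k$. As $-\Phi'$ is smooth and non-negative on $[-1,\infty)$, we have $|\Phi''(I)|\le C|\Phi'(I)|^{1/2}\le C\varpi^{1/2}$. Consequently
\begin{equation}\label{wt}
|\cT\varpi|\le C\alpha\sqrt k\,\varpi,\qquad|\na_vf^\app+\varpi\hv|\le C\alpha\sqrt k\,\varpi^{1/2}.
\end{equation}
Let $\mathcal Q=\iint u^2/\varpi+\|(\tilde E,\tilde B)\|_{L^2}^2$. We have $\cT u=-\tilde K\cdot\na_vf^\app+O_k(\alpha^{11})$ and $\tilde K\cdot\hv=\tilde E\cdot\hv$. Combining this with the energy identity for the Maxwell equations, we find
$$\frac12\mathcal Q'=-\iint\frac u\varpi\,\tilde K\cdot(\na_vf^\app+\varpi\hv)-\frac12\iint\frac{u^2}{\varpi^2}\cT\varpi+O_k(\alpha^{10})\mathcal Q^{1/2}.$$
By \eqref{wt}, $\mathcal Q'\le C\alpha\sqrt k\,\mathcal Q+C_k\alpha^{10}\mathcal Q^{1/2}$, and $\mathcal Q(0)^{1/2}\le C\alpha^9$. We fix $k$ so large that $e^{C\alpha\sqrt kT}=\alpha^{-6CP/\sqrt k}\le\alpha^{-1/2}$. Then $\mathcal Q^{1/2}\le\alpha^8$.

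To control derivatives of the fields, set $J_\pm=\int\hv_2u/(\pm c-\hv_1)\,dv$. As in \cite{GS}, the Maxwell equations give
$$(\pa_t\pm c\pa_x)\big(\pa_x(\tilde E_2\pm\tilde B_3)+J_\pm\big)=\int\frac{\hv_2\,\cT_0u}{\pm c-\hv_1}\,dv+O_k(\alpha^{11}).$$
Here $\cT_0u=-\na_v\cdot(Ku+\tilde Kf^\app)+O_k(\alpha^{11})$, and we integrate by parts in $v$. Together with $\pa_x\tilde E_1=\rho(u)$, this gives for $p=2$ and $p=\infty$
$$\sup_t\|\pa_x(\tilde E,\tilde B)\|_{L^p}\lesssim T\sup_t\big(\|u\|_{L^p}+\|(\tilde E,\tilde B)\|_{L^p}+\alpha^{10}\big).$$
Taking $p=2$ and using the Sobolev embedding in dimension one, we get $\|(\tilde E,\tilde B)\|_{L^\infty}\lesssim T\alpha^8$. This improves the assumed bound. Integrating along characteristics then gives $\|u\|_{L^\infty}\lesssim T^2\alpha^8$. Taking $p=\infty$, we get $\|\pa_x(\tilde E,\tilde B)\|_{L^\infty}\lesssim T^3\alpha^8\le\alpha^{17/4}$. With Lipschitz fields and bounded momenta, the solution stays smooth up to time $T$.
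\end{proof}

\subsection{Exponential growth}
Along characteristics, $p_2=v_2+a(t,x)$ and $v_3$ are constant, and
$$\dot x=\hv_1,\qquad\dot v_1=E_1+\hv_2\pa_xa.$$
By (S1), the two points $(x,v_1,p_2,v_3)=(0,0,0,\pm3\varrho)$ are at rest. Let $\mathsf p$ solve $\cT\mathsf p=0$ with $\mathsf p(0)=\mathsf p_0$. By Gronwall's lemma, its support stays within $Cse^{CT}\le\alpha^{10}$ of these points.

In that region $\pa_xa=O(\alpha^{10})$. By Lemmas~\ref{wave} and~\ref{stab}, we also have there
$$a=\alpha\cos\omega t+O(\alpha^2),\qquad\pa_x^2a=-\alpha k^2\cos\omega t+O_k(\alpha^3),\qquad\pa_xE_1=O(\alpha^2).$$
Fix $t\le T$, and take two distinct characteristics in the support of $\mathsf p$ that have the same $v$ at time $t$. Let $X,Y,Z$ be the differences of their coordinates $x,v_1,p_2$, as functions of $t'\in[0,t]$. Then $Y(t)=0$, and $Z$ is constant with $|Z|\le|X(t)|$. Set $\gamma_*=\sqrt{1+9\eps^2\varrho^2}\le2$. The mean value theorem gives
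\begin{align*}
\dot X&=(\gamma_*^{-1}+O(\alpha))Y+O(\alpha^{10})(|X|+|Z|),\\
\dot Y&=\alpha^2k^2\big(\gamma_*^{-1}\cos^2\omega t'+O(k^{-2})+O_k(\alpha)\big)X+O(\alpha^{10})(|Y|+|Z|).
\end{align*}
We follow this system backwards in time, using
$$\varsigma=\frac{\alpha k(t-t')}{\gamma_*},\qquad z=-\frac Y{\alpha kX}+\frac{\alpha k}{4\omega\gamma_*}\sin2\omega t'.$$
As long as $|z|\le2$ and $|X|\ge|X(t)|/4$, and for $k$ large and $\alpha$ small, we have
$$\Big|\frac{dz}{d\varsigma}-\frac12+z^2\Big|\le\frac1{100},\qquad\Big|\frac{d\log|X|}{d\varsigma}-z\Big|\le\frac1{100}.$$
At $\varsigma=0$ we have $z=O(\alpha)$. Hence $z$ stays in $[-\frac1{100},1]$, and $z\ge\frac12$ for $\varsigma\ge3$. The two conditions above therefore persist, and $|X|\ge e^{\varsigma/3-2}|X(t)|$. Since $|X(0)|\le2s$, we conclude that
$$|X(t)|\le Cse^{-\alpha kt/6}.$$

Thus, for each $v$, the function $\mathsf p(t,\cdot,v)$ is supported in an interval of length at most $Cse^{-\alpha kt/6}$. We apply Poincar\'e's inequality $n$ times and use the conservation of $\|\mathsf p\|_{L^2}$. The supports of $\mathsf p$ and $f^\eps-\mathsf p$ are disjoint at time $0$, hence at all times. Therefore
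$$\|\pa_x^nf(t)\|_{L^2}\ge\|\pa_x^n\mathsf p(t)\|_{L^2}\gtrsim s^{-n}e^{\alpha kt/6}\|\mathsf p_0\|_{L^2}\gtrsim\alpha e^{\alpha kt/6},\qquad0\le t\le T.$$
With $\delta=C_k\alpha$ and $b_1=k/(6C_k)$, we have $\alpha k/6=b_1\delta$ and $T\ge P|\log\delta|/(b_1\delta)$. This proves Theorem~\ref{thm2}.\qed

\end{document}
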